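\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{booktabs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\GA}[1]{\mathbb{A}(#1)}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[The associative spectra of all graph algebras]{The associative spectra of all graph algebras. \\ Classification, generating functions, growth rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The associative spectrum of the graph algebra of an arbitrary digraph is determined.
The fine spectra are classified by tuples of integers, and each spectrum is given by an explicit algebraic generating function.
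Every spectrum is asymptotic to $C\gamma^n n^{-\theta}$ with $\theta\in\{0,\frac12,\frac32\}$, and the possible growth rates $\gamma<4$ form an increasing sequence converging to $4$.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

The associative spectrum of a groupoid, defined by Cs\'ak\'any and Waldhauser \cite{CW}, counts for each $n$ the operations that arise by bracketing a product of $n$ variables.
The fine spectrum records which bracketings give the same operation.
Lehtonen and Waldhauser \cite{LW1,LW2} investigated these invariants for the graph algebras of Shallon \cite{Sh}.
The definitions are recalled in Section~\ref{sec:prelim}.

In \cite{LW1} they found the spectra of undirected graphs, paths, cycles and some small digraphs, and they described the digraphs that satisfy no nontrivial bracketing identity.
In \cite[Theorem~7.31]{LW2} they gave ten conditions that together decide whether a given digraph satisfies a given bracketing identity.
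From these they deduced a dichotomy \cite[Theorem~9.6]{LW2}: the spectrum is constant $1$, constant $2$, or at least of order $\alpha^n$, where $\alpha\approx1.755$.
They left open the general description of the spectra.
The later work known to us, such as \cite{HL,LW3}, is directed at other classes of groupoids.

In this paper we give that description for all digraphs, finite or infinite.
In Section~\ref{sec:type} we attach a tuple of integers, called its type, to every digraph that satisfies a nontrivial bracketing identity, and we express the fine spectrum in terms of the type.
In Section~\ref{sec:canonical} we find a canonical member in each class of bracketings, and we show that types correspond bijectively to the fine spectra of these digraphs (Theorem~\ref{thm:classification}).
In Section~\ref{sec:gf} we count the canonical members and obtain the generating function of the spectrum as a finite continued fraction (Theorem~\ref{thm:gf}).
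Section~\ref{sec:special} lists some special cases.

The growth of the spectra is the subject of Section~\ref{sec:growth}.
Every spectrum is asymptotic to $C\gamma^n n^{-\theta}$ with $\theta\in\{0,\frac12,\frac32\}$, and we determine exactly when its generating function is rational (Theorem~\ref{thm:asymptotics}).
The gap between $1$ and $\alpha$ turns out to be the first of infinitely many: the growth rates below $4$ form an increasing sequence
\[
1,\quad 1.755,\quad 2,\quad 2.179,\quad 2.206,\quad 2.325,\quad 2.513,\quad 2.521,\quad 2.618,\quad\dots
\]
(values rounded) with limit $4$.
Moreover, the number of spectra with $\gamma\le4-\varepsilon$ is finite, of exact order $4^{\pi/\sqrt{\varepsilon}}$ (Theorem~\ref{thm:rates}).
Arbitrary groupoids, by comparison, have a continuum of spectra \cite{LiW}.

Two earlier ideas are important here.
Section~\ref{sec:type} uses the collapsing maps of \cite{LW1}, and our parameters are modelled on those of \cite{LW2}, although the only results we take from these papers are the ones quoted in Section~\ref{sec:prelim}.
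Counting classes by rotating a tree to an extremal representative is the method of Hein and Huang \cite{HH1,HH2}, who treated equivalences defined by depths alone.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Preliminaries}
\label{sec:prelim}

Digraphs may be infinite and may have loops.
The \emph{graph algebra} $\GA G$ of $G=(V,E)$ has universe $V\cup\{\infty\}$, with $xy=x$ if $(x,y)\in E$ and $xy=\infty$ otherwise.
Let $B_n$ be the set of bracketings of $x_1x_2\cdots x_n$.
The identities of $\GA G$ induce an equivalence relation on each $B_n$.
The sequence of these relations is the \emph{fine spectrum} of $G$, and the sequence $s_n(G)$ of their numbers of classes is the \emph{associative spectrum}.
If all classes are singletons, then $G$ is \emph{antiassociative}, and $s_n(G)=\frac1n\binom{2n-2}{n-1}$.

By a \emph{tree} of size $n$ we mean a plane tree whose vertices are numbered $1,\dots,n$ in depth-first order and whose edges point away from the root $1$.
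These are the DFS trees of \cite{LW1}.
We write $d_T(x)$ for the depth of $x$ in $T$, $p_T(x)$ for its parent, $T_x$ for the subtree formed by $x$ and its descendants, and $h(T)$ for the largest depth in $T$.
An equality $T_x=T'_x$ includes the numbering of the vertices.
Notions defined for trees apply to subtrees after shifting the numbering.
The \emph{branches} of $T$ are the subtrees $T_x$ with $d_T(x)=1$, and the \emph{rightmost path} leads from $1$ to $n$.

The tree $G(t)$ of a bracketing $t$ has an edge $i\to j$ for each subterm $t_1t_2$ whose factors begin with $x_i$ and $x_j$.
The map $t\mapsto G(t)$ is a bijection from $B_n$ to the trees of size $n$ \cite[Section~2]{LW1}.
For trees of equal size, write $T\sim_G T'$ if they have the same homomorphisms into $G$.

\begin{proposition}[{P\"oschel, Wessel \cite{PW}; see \cite[Proposition~2.1]{LW1}}]
\label{prop:PW}
For $t,t'\in B_n$, the algebra $\GA G$ satisfies $t\approx t'$ if and only if $G(t)\sim_G G(t')$.
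\end{proposition}

A tree is determined by its depths: $p_T(x)$ is the last vertex before $x$ of depth $d_T(x)-1$, and $T_x$ extends until the next vertex of depth at most $d_T(x)$.
We say that $T$ and $T'$ \emph{agree up to level $j$} if $d_T(x)=d_{T'}(x)$ whenever one of these numbers is at most $j$.
The following two facts are immediate.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F:level}
If $T$ and $T'$ agree up to level $j$, then each vertex of depth at most $j$ has the same parent and the same set of descendants in both trees.
\item\label{F:first}
Let $x$ be the first vertex whose depths in $T$ and $T'$ differ, say $d_T(x)<d_{T'}(x)$.
Then the trees coincide on $\{1,\dots,x-1\}$, both $p_T(x)$ and $p_{T'}(x)$ lie on the path from $1$ to $x-1$, and the latter is deeper by $d_{T'}(x)-d_T(x)$.
\end{enumerate}

A vertex of $G$ is \emph{cyclic} if it lies on a cycle, possibly a loop.
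A strongly connected component is \emph{nontrivial} if its vertices are cyclic.
A \emph{$k$-whirl} is a digraph whose vertex set is partitioned into nonempty \emph{blocks} $K_j$ ($j\in\mathbb Z/k\mathbb Z$) and whose edge set is $\bigcup_j K_j\times K_{j+1}$.
We call $G$ \emph{tame} if
\begin{itemize}
\item its nontrivial strongly connected components are whirls, with a common bound on their numbers of blocks;
\item no path leads from one of these components to another; and
\item the paths without cyclic vertices have bounded length.
\end{itemize}

\begin{proposition}[{\cite[Section~4]{LW1}, \cite[Theorem~7.31(i)--(iv)]{LW2}}]
\label{prop:tame}
A digraph that is not tame is antiassociative.
\end{proposition}

Positions in a walk are counted from $0$.
To \emph{collapse $(T,x)$} on a pair of walks $(\omega,\omega')$ is to send each vertex $y$ outside $T_x$ to position $d_T(y)$ of $\omega$, and each vertex $y$ of $T_x$ to position $d_T(y)-d_T(x)$ of $\omega'$.
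Provided that the walks are long enough, this is a homomorphism of $T$ if $x=1$ or if the pair $(p_T(x),x)$ is sent to an edge.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Bracketing identities and the type of a digraph}
\label{sec:type}

We first define a family of equivalence relations on trees, and then the parameters of a tame digraph that select one of them.
The two are matched in Theorem~\ref{thm:invariants}.

\begin{definition}
\label{def:type}
A \emph{type} is a tuple of integers $\tau=(m,a,b,c;f_0,\dots,f_\ell)$ with $\ell\ge0$ and
\[
m\ge1,\qquad 0\le b\le\min(a,c),\qquad f_0>f_1>\dots>f_\ell\ge\max(a+m,\,c+1).
\]
For trees of equal size, write $T\sim_\tau T'$ if the following data are the same for both:
\begin{enumerate}[label=(I\arabic*)]
\item\label{I:m} the depth of each vertex modulo $m$;
\item\label{I:l} for each $i\le\ell$, the set of vertices of depth $i$;
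\item\label{I:a} the set of subtrees $T_x$ with $h(T_x)<a$;
\item\label{I:b} the set of edges $(p_T(x),x)$ with $h(T_x)<b$;
\item\label{I:c} the set of subtrees $T_x$ with $d_T(x)=\ell+1$ and $h(T_x)<c$;
\item\label{I:f} for each $i\le\ell$, the set of subtrees $T_x$ with $d_T(x)=i$ and $h(T_x)<f_i$.
\end{enumerate}
\end{definition}

Let $G$ be tame.
A vertex is \emph{live} if a cyclic vertex is reachable from it, and \emph{dead} otherwise.
The live vertices are exactly the starting points of infinite walks.
The \emph{rank} $\rk(y)$ of a dead vertex $y$ is the largest number of vertices of a walk starting at $y$.
Ranks are bounded, and every outneighbour of a dead vertex is dead and has smaller rank.

Let $L(v)$ be the set of live outneighbours of $v$.
If $v$ is cyclic, then $L(v)$ is the next block of its whirl, because no other whirl is reachable from $v$.
Live vertices $v$ and $w$, not necessarily distinct, are \emph{twins} if $L(v)=L(w)$.
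Thus two cyclic vertices are twins if and only if they lie in the same block, and $v$ has a cyclic twin if and only if $L(v)$ is a block.
A vertex \emph{separates} two twins if it is an outneighbour of exactly one of them.
Such a vertex is dead.

Let $\Lambda_i$ be the set of live vertices at which some walk of length $i$ ends.
Then $\Lambda_0\supseteq\Lambda_1\supseteq\cdots$, and each $\Lambda_i$ contains all cyclic vertices.
For large $i$ it contains no others, since a long walk meets a whirl, and a live vertex reachable from a whirl belongs to it.
Hence the following definition makes sense.

\begin{definition}
\label{def:typeG}
For a tame digraph $G$, define the following numbers, with $\max\emptyset=0$.
\begin{center}
\begin{tabular}{cp{0.8\textwidth}}
\toprule
$m$ & the least common multiple of the numbers of blocks of the nontrivial strongly connected components ($1$ if there are none)\\
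$\ell$ & the least $i\ge0$ such that every vertex of $\Lambda_i$ has a cyclic twin\\
$a$ & the largest rank of a dead outneighbour of a cyclic vertex\\
$b$ & the largest rank of a vertex separating two cyclic twins\\
$c$ & the largest rank of a vertex separating a vertex of $\Lambda_\ell$ from one of its cyclic twins\\
$g_0$ & the largest rank of a dead vertex\\
$g_i$ & the largest rank of a dead outneighbour of a vertex of $\Lambda_{i-1}$ ($1\le i\le\ell$)\\
\bottomrule
\end{tabular}
\end{center}
Put $f_\ell:=\max(g_\ell,a+m,c+1)$ and $f_i:=\max(g_i,f_{i+1}+1)$ for $i<\ell$.
Clearly $b\le\min(a,c)$, so $\tau(G):=(m,a,b,c;f_0,\dots,f_\ell)$ is a type, the \emph{type of $G$}.
\end{definition}

In the notation of \cite{LW2}, we have $m=M_G$, $a=\max(O_G,0)$ and $b=\max(Z_G+1,0)$.
The remaining entries take the place of $P_G$, $E_G$, $B_G$, $\lambda_G$ and $\omega_G$.

\begin{example}
\label{ex:type}
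Let $G$ have the edges $v_0\to v_1\to w\to w$ and $v_1\to y$.
The only dead vertex is $y$, and it separates $v_1$ from its cyclic twin $w$.
The vertex $v_0$ has no cyclic twin, so $\ell=1$, and $\tau(G)=(1,0,0,1;3,2)$.
Deleting $v_0$ leaves a digraph of type $(1,0,0,1;2)$, which is the extremal digraph of the dichotomy in \cite{LW2}.
\end{example}

In the next four lemmas, $G$ is tame, the parameters are those of Definition~\ref{def:typeG}, and $T\sim_G T'$.
When a vertex $x\ne1$ is under discussion, we write $p:=p_T(x)$ and $p':=p_{T'}(x)$.
Since $p,p'<x$, these vertices lie outside both $T_x$ and $T'_x$.

\begin{lemma}
\label{lem:depths}
The trees $T$ and $T'$ have the same data \ref{I:m} and \ref{I:l}.
\end{lemma}

\begin{proof}
Map $T$ by depth onto a $k$-cycle in a $k$-whirl of $G$.
This map is also a homomorphism of $T'$, so $d_T(x)\equiv d_{T'}(x)\pmod k$ for all $x$.
This proves the claim for \ref{I:m}.
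It follows that, for every $x\neq1$,
\begin{equation}
\label{eq:parents}
d_T(p)\equiv d_{T'}(p)\equiv d_T(p')\equiv d_{T'}(p')\pmod m.
\end{equation}

Suppose that the trees agree up to some level $j<\ell$ but not up to level $j+1$.
By symmetry we may assume that $d_T(x)=j+1<d_{T'}(x)$ for some $x$.
In both trees, $p$ has depth $j$, and the depth of $p'$ exceeds $j$ by a positive multiple of $m$.
We show that $L(v)$ is a block for every $v\in\Lambda_j$, contrary to the minimality of $\ell$.

The set $L(v)$ is nonempty; let $y,y'\in L(v)$.
Take an infinite walk $\omega$ with $v$ and $y$ in positions $j$ and $j+1$, and collapse $(T,x)$ on $\omega$ and an infinite walk from $y'$.
The edge $(p',x)$ of $T'$ is sent to an edge, so there is a walk from $y$ to $y'$ of length $d_T(p')-j$, a positive multiple of $m$.
As $y$ and $y'$ are arbitrary, $L(v)$ is contained in one block of a whirl.

Let $y''$ be any vertex of this block.
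The walk $\omega$ stays in the whirl from $y$ onwards, and its vertex in position $d_{T'}(p')$ lies in the block preceding that of $y''$.
Hence collapsing $(T',x)$ on $\omega$ and an infinite walk from $y''$ gives a homomorphism of $T'$.
The edge $(p,x)$ of $T$ now shows that $y''\in L(v)$.
\end{proof}

\begin{lemma}
\label{lem:rigid}
Let $y$ be a dead vertex with $h(T_x)<\rk(y)$.
Assume that $x=1$, or that $y$ has an inneighbour $v\in\Lambda_{j-1}$, where $j=\max(d_T(x),d_{T'}(x))$.
Then $T_x=T'_x$.
\end{lemma}

\begin{proof}
Collapse $(T,x)$ on an infinite walk with $v$ in position $d_T(x)-1$ and a walk from $y$; the first walk is not needed if $x=1$.
Exactly the vertices of $T_x$ have dead images.
Since the map is a homomorphism of $T'$, we get $V(T'_x)\subseteq V(T_x)$.
Ranks decrease along edges, so $d_T$ strictly increases along each edge of $T'_x$.
Therefore
\[
d_{T'}(q)-d_{T'}(x)\le d_T(q)-d_T(x)\qquad\text{for all } q\in V(T'_x).
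\]
In particular $h(T'_x)<\rk(y)$, and the argument can be repeated with the trees interchanged.
Thus $T_x$ and $T'_x$ have the same vertices and the same depths.
\end{proof}

\begin{lemma}
\label{lem:abc}
The trees $T$ and $T'$ have the same data \ref{I:a}, \ref{I:b} and \ref{I:c}.
\end{lemma}

\begin{proof}
For \ref{I:a}, apply Lemma~\ref{lem:rigid} with $v$ cyclic and $\rk(y)=a$.

For \ref{I:b}, let $x\ne1$ and $h(T_x)<b$.
Then $T_x=T'_x$ because $b\le a$.
Suppose that $p\ne p'$.
Choose cyclic twins $v,w$ and a vertex $y$ of rank $b$ with $v\to y$ and $w\not\to y$.
Collapse $(T,x)$ on a walk inside the whirl of $v$ and a walk from $y$, so that $p$ is sent to $v$.
By \eqref{eq:parents}, $p'$ is sent to the block of $v$.
All neighbours of $p'$ in $T$ lie outside $T_x$, so the map remains a homomorphism of $T$ when the image of $p'$ is changed to $w$.
It then sends $(p',x)$ to the nonedge $(w,y)$, a contradiction.

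For \ref{I:c}, let $d_T(x)=\ell+1$ and $h(T_x)<c$.
Choose $v\in\Lambda_\ell$, a cyclic twin $w$ of $v$, and a vertex $y$ of rank $c$ that separates them.
There is an infinite walk $\omega$ with $v$ in position $\ell$ and $w$ in positions $\ell+m,\ell+2m,\dots$.
Suppose that $d_{T'}(x)>\ell+1$.
By Lemma~\ref{lem:depths} and \eqref{eq:parents}, mapping either tree to $\omega$ by depth sends $p$ to $v$ and $p'$ to $w$.
If $v\to y$, then collapsing $(T,x)$ on $\omega$ and a walk from $y$ shows that $w\to y$.
If $w\to y$, then $c\le a$, so $T'_x=T_x$, and collapsing $(T',x)$ in the same way shows that $v\to y$.
Both contradict the choice of $y$.
Hence $d_{T'}(x)=\ell+1$.
Since $v,w\in\Lambda_\ell$, Lemma~\ref{lem:rigid} gives $T_x=T'_x$.
\end{proof}

\begin{lemma}
\label{lem:f}
The trees $T$ and $T'$ have the same data \ref{I:f}.
\end{lemma}

\begin{proof}
We use downward induction on $i$.
Let $d_T(x)=i\le\ell$ and $h(T_x)<f_i$.
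By Lemma~\ref{lem:depths} and \ref{F:level}, $d_{T'}(x)=i$ and $V(T_x)=V(T'_x)$.
If $h(T_x)<g_i$, then $T_x=T'_x$ by Lemma~\ref{lem:rigid}.

Assume next that $i<\ell$ and $h(T_x)\le f_{i+1}$, or that $i=\ell$ and $h(T_x)\le c$.
By the induction hypothesis or by \ref{I:c}, each branch of $T_x$ is a subtree of $T'$ rooted at depth $i+1$.
Hence $T_x=T'_x$.

The remaining case is $i=\ell$ and $h(T_x)<a+m$.
If $T_x\ne T'_x$, apply \ref{F:first} to these two trees, and let $q$ be the deeper of the two parents found there.
By \ref{I:m}, its depth in $T_x$ is at least $m$.
Since $T_q\ne T'_q$, we have $h(T_q)\ge a$ by \ref{I:a}.
Thus $h(T_x)\ge a+m$, a contradiction.
\end{proof}

These necessary conditions are also sufficient.

\begin{theorem}
\label{thm:invariants}
Let $G$ be a tame digraph, and let $t,t'\in B_n$.
Then $\GA G$ satisfies $t\approx t'$ if and only if $G(t)\sim_{\tau(G)}G(t')$.
\end{theorem}

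\begin{proof}
Necessity follows from Proposition~\ref{prop:PW} and the preceding lemmas.
For sufficiency, let $T\sim_{\tau(G)}T'$, and let $\varphi\colon T\to G$ be a homomorphism.
By symmetry it is enough to show that $\varphi$ is a homomorphism of $T'$.

We claim that $T_x=T'_x$ whenever $\varphi(x)$ is dead.
Equality of subtrees passes to descendants, so we may assume that $x=1$ or that $v:=\varphi(p_T(x))$ is live.
Put $i:=d_T(x)$ and $y:=\varphi(x)$, and note that $h(T_x)<\rk(y)$.
If $i\le\ell$, then $\rk(y)\le g_i\le f_i$, and \ref{I:f} applies.
If $i=\ell+1$, then $v\in\Lambda_\ell$ has a cyclic twin $w$.
Either $w\to y$ and $\rk(y)\le a$, or $y$ separates $v$ from $w$ and $\rk(y)\le c$; so \ref{I:a} or \ref{I:c} applies.
If $i\ge\ell+2$, then $v$ is a live outneighbour of a vertex of $\Lambda_\ell$ and is therefore cyclic.
Then $\rk(y)\le a$, and \ref{I:a} applies.
This proves the claim.

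Now let $(p',x)$ be an edge of $T'$ with $p'\ne p:=p_T(x)$.
We have $T_p\ne T'_p$ and $T_{p'}\ne T'_{p'}$, so $\varphi(p)$ and $\varphi(p')$ are live.
By \ref{F:level}, $x$ has depth greater than $\ell$ in both trees, it has the same ancestor $q$ of depth $\ell$ in both, and $p,p'\in V(T_q)$.
As $\varphi(q)\in\Lambda_\ell$, the set $L(\varphi(q))$ is a block $K_1$ of a whirl.
By induction on $j\ge1$, a vertex of depth $j$ in $T_q$ with a live image is sent to $K_j$.
The congruences \eqref{eq:parents} hold by \ref{I:m}, so $\varphi(p)$ and $\varphi(p')$ are twins.

Suppose that $(\varphi(p'),\varphi(x))$ is not an edge.
Then $\varphi(x)$ separates these twins, so it is dead, and $h(T'_x)=h(T_x)<\rk(\varphi(x))$ by the claim.
If $q\notin\{p,p'\}$, then both twins are cyclic and $h(T_x)<b$, contradicting \ref{I:b}.
If $q\in\{p,p'\}$, then one twin is in $\Lambda_\ell$ and the other is cyclic, so $h(T_x)=h(T'_x)<c$.
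But in this case $x$ has depth $\ell+1$ in exactly one of the trees, contradicting \ref{I:c}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Canonical trees and the classification of fine spectra}
\label{sec:canonical}

Fix a type $\tau=(m,a,b,c;f_0,\dots,f_\ell)$.
We begin with the relation $\simeq$ defined by the data \ref{I:m}--\ref{I:c} with $\ell$ replaced by $0$.
For this relation, \ref{I:c} is the set of branches of height less than $c$.

\begin{definition}
A tree $T$ is \emph{receptive} if its rightmost path has a vertex $q$ of depth $m-1$ and $h(T_q)\ge a$.
A \emph{defect} of a tree $T$ is a pair $y<x$ of consecutive children of a vertex such that $T_y$ is receptive and $h(T_x)\ge b$.
The defect is \emph{active} if each of $y$ and $x$ lies in a branch of $T$ of height at least $c$.
A tree is \emph{reduced} if it has no defect, and \emph{normal} if it has no active defect.

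To \emph{resolve} a defect $y<x$ is to replace the edge $(p_T(x),x)$ by $(q,x)$, where $q$ is the vertex of depth $m-1$ on the rightmost path of $T_y$.
\end{definition}

\begin{example}
\label{ex:paths}
If $(m,a,b,c)=(1,0,0,0)$, then every pair of consecutive children is an active defect.
The normal trees are the paths starting at the root.
\end{example}

\begin{lemma}
\label{lem:normal}
Resolving an active defect preserves the $\simeq$-class.
Each $\simeq$-class contains exactly one normal tree, and no tree in the class has greater height.
\end{lemma}

\begin{proof}
Resolving a defect appends the interval $V(T_x)$ to the descendant sets of the vertices on the path from $y$ to $q$, all of which end at $x-1$.
So the result is again a tree.
Depths increase by $m$ on $T_x$ and are unchanged elsewhere.
The only subtrees that change are those rooted at $q$ and its ancestors, and they have height at least $a$ both before and after.
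The only vertex whose parent changes is $x$, and $h(T_x)\ge b$.
If the defect is active, then no branch of height less than $c$ is altered or created.
This proves the first assertion.
Since depths only increase, repeated resolution leads from any tree to an equivalent normal tree of at least the same height.

For uniqueness, let $T\simeq T'$ be distinct, and take $x$ as in \ref{F:first}, with $d_T(x)<d_{T'}(x)$.
Then $x$ has a preceding sibling $y$ in $T$ whose subtree ends at $x-1$.
The vertex $p':=p_{T'}(x)$ lies on the rightmost path of $T_y$, at depth at least $m-1$ in $T_y$.
As $T_{p'}\ne T'_{p'}$, we have $h(T_{p'})\ge a$, so $T_y$ is receptive.
By \ref{I:b}, $h(T_x)\ge b$.
A branch of $T$ containing $p'$ or $x$ is not a branch of $T'$, so its height is at least $c$.
Thus $y<x$ is an active defect, and $T$ is not normal.
\end{proof}

We now restore the first $\ell$ levels and the data \ref{I:f}.
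For $0\le i\le\ell$, let $\sim_i$ be the relation belonging to the type $(m,a,b,c;f_i,\dots,f_\ell)$.
Let $\simeq_\ell$ be $\simeq$.
For $i<\ell$, write $T\simeq_i T'$ if the trees have the same vertices of depth $1$ and corresponding branches are related by $\sim_{i+1}$.
Separating the root from the other vertices in Definition~\ref{def:type}, and using $f_i>a$, we see that
\begin{equation}
\label{eq:peel}
T\sim_i T'\iff T=T'\ \text{ or }\ \bigl(T\simeq_i T'\text{ and }h(T),h(T')\ge f_i\bigr).
\end{equation}

\begin{definition}
\label{def:canonical}
We define two notions by downward recursion on $i$.
A tree is \emph{$\ell$-normal} if it is normal.
For $i<\ell$, it is \emph{$i$-normal} if all its branches are $(i+1)$-canonical.
A tree is \emph{$i$-canonical} if it is $i$-normal or has height less than $f_i$.
We call $0$-canonical trees \emph{canonical}.
\end{definition}

Equivalently, $T$ is not canonical if and only if it has an \emph{obstruction}: a path $1=y_0\to\dots\to y_\ell$ such that $h(T_{y_i})\ge f_i$ for all $i$ and $T_{y_\ell}$ is not normal.

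\begin{proposition}
\label{prop:canonical}
Each $\sim_\tau$-class contains exactly one canonical tree.
\end{proposition}

\begin{proof}
We show by downward induction that each $\simeq_i$-class contains exactly one $i$-normal tree, that each $\sim_i$-class contains exactly one $i$-canonical tree, and that these have maximum height in their classes.
The statement about $\simeq_i$ is Lemma~\ref{lem:normal} if $i=\ell$; otherwise it follows from the statement about $\sim_{i+1}$, applied to each branch.
By \eqref{eq:peel}, a $\sim_i$-class either is a single tree of height less than $f_i$ or consists of the members of height at least $f_i$ of one $\simeq_i$-class.
In the second case it contains the $i$-normal member of that class, because this member has maximum height, and it contains no other $i$-canonical tree.
\end{proof}

\begin{theorem}
\label{thm:classification}
The map $\tau\mapsto{\sim_\tau}$ is a bijection from the set of types onto the set of fine spectra of digraphs that are not antiassociative.
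Every type is the type of a finite digraph.
\end{theorem}

\begin{proof}
We first realize a given type $\tau$.
Attaching a \emph{$k$-tail} to $v$ means adding $k$ new vertices and the edges $v\to y_1\to\dots\to y_k$.
Let $G$ be the disjoint union of
\begin{itemize}
\item a directed cycle of length $m$ and a directed path with $f_0$ vertices;
\item a vertex with a loop and an $a$-tail;
\item a $1$-whirl on two vertices, with a $b$-tail attached to one of them;
\item a path $v_0\to\dots\to v_{\ell+1}$ with a loop at $v_{\ell+1}$, a $c$-tail at $v_\ell$, and an $f_i$-tail at $v_{i-1}$ for $1\le i\le\ell$.
\end{itemize}
The live vertices without a cyclic twin are $v_0,\dots,v_{\ell-1}$, and for $j\le\ell$ we have $v_j\in\Lambda_i$ if and only if $i\le j$.
So Definition~\ref{def:typeG} returns the given $\ell$.
By the inequalities in Definition~\ref{def:type}, it also returns the given $m,a,b,c$, and $g_i=f_i$.
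Thus $\tau(G)=\tau$.

By Proposition~\ref{prop:tame} and Theorem~\ref{thm:invariants}, it remains to show that $\sim_\tau$ is not the equality relation and that it determines $\tau$.
We claim that, with minima taken over all pairs $T\sim_\tau T'$ and all vertices $x$,
\begin{align*}
m&=\min\{d_{T'}(x)-d_T(x)\mid d_T(x)<d_{T'}(x)\},\\
\ell+1&=\min\{d_T(x)\mid d_T(x)\ne d_{T'}(x)\},\\
a&=\min\{h(T_x)\mid T_x\ne T'_x\},\\
b&=\min\{h(T_x)\mid p_T(x)\ne p_{T'}(x)\},\\
c&=\min\{h(T_x)\mid d_T(x)=\ell+1\ne d_{T'}(x)\},\\
f_i&=\min\{h(T_x)\mid d_T(x)=i,\ T_x\ne T'_x\}.
\end{align*}
By definition, no smaller values occur.
To attain these values, let $\langle k_1,k_2,\dots\rangle$ denote the tree whose branches are paths with $k_1,k_2,\dots$ vertices.
Consider the tree $\langle f_\ell,c+1\rangle$, and the tree whose only branch is $\langle a+m,b+1,f_\ell\rangle$.
In each, the roots of the first two paths form an active defect.
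Resolving it gives, in each case, a pair of distinct trees related by $\sim_\ell$.
For $i=\ell-1,\dots,0$ in turn, make each tree of the pair the first branch of a new root whose second branch is a path with $f_i$ vertices.
By \eqref{eq:peel}, the new pair is related by $\sim_i$.
In the end, the first pair attains the stated values of $m$, $\ell+1$, $c$ and all $f_i$, and the second attains those of $a$ and $b$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Generating functions}
\label{sec:gf}

We keep $\tau$ fixed and give a tree of size $n$ the weight $z^n$.
The trees of height less than $h$ have the rational generating function $S_h$ defined by
\[
S_0=0,\qquad S_{h+1}=\frac z{1-S_h}.
\]
Among the trees of height less than $h$, let $W_h$ count the reduced ones, $X_h$ those that are reduced and receptive, $U_h$ the reduced ones that do not have a receptive last branch, and $N_h$ the normal ones.
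We allow $h=\infty$, with $\infty\pm1=\infty$, and then omit the subscript.

\begin{lemma}
\label{lem:recursion}
For $h<a+m$ we have $W_h=U_h=S_h$ and $X_h=0$.
For $a+m\le h\le\infty$,
\begin{equation}
\label{eq:UWX}
\begin{gathered}
U_h=\frac z{1-W_{h-1}+(1-S_b)X_{h-1}},\qquad W_h=(1+X_{h-1})U_h,\\
X_h=(W_{h-m+1}-S_a)\prod_{j=0}^{m-2}U_{h-j}.
\end{gathered}
\end{equation}
For $c\le h\le\infty$,
\begin{equation}
\label{eq:N}
N_{h+1}=z\left(1-S_c-\frac{W_h-W_c}{1+X_h-X_c}\right)^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
A receptive tree has height at least $a+m-1$, which gives the first assertion.
In particular, the trees of height less than $b$ are reduced and not receptive.

A tree is reduced if and only if its branches are reduced and each receptive branch is either last or followed by a branch of height less than $b$.
Group each receptive branch with its successor.
The sequence of branches becomes an arbitrary sequence of pieces counted by $W_{h-1}-X_{h-1}+X_{h-1}S_b$, possibly followed by one receptive branch.
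This gives $U_h$ and $W_h$.

Cut the first $m-1$ edges of the rightmost path of a reduced receptive tree of height less than $h$.
The last piece is a reduced tree of height at least $a$ and less than $h-m+1$.
For $0\le j\le m-2$, the piece rooted at depth $j$ is reduced, has height less than $h-j$, and has no receptive last branch, since the branch cut from it has height at least $a\ge b$.
Conversely, any such pieces fit together to form a reduced receptive tree.
This gives $X_h$.

Finally, a tree is normal if and only if its branches of height at least $c$ are reduced and each receptive one among them is either last or followed by a branch of height less than $c$.
Put $Y_h:=X_h-X_c$ and $Z_h:=W_h-W_c-Y_h$.
The same grouping gives
\begin{equation}
\label{eq:NYZ}
N_{h+1}=\frac{z(1+Y_h)}{1-S_c-Z_h-Y_hS_c},
\end{equation}
which is \eqref{eq:N}.
\end{proof}

For finite $h$, the lemma determines all four series as rational functions.
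For $h=\infty$ it gives $W=(1+X)U$ and $X=U^{m-1}(W-S_a)$, that is,
\begin{equation}
\label{eq:WX}
W=S_a+\frac{U-S_a}{1-U^m},\qquad X=\frac{U^{m-1}(U-S_a)}{1-U^m}.
\end{equation}
The first equation of \eqref{eq:UWX} becomes
\begin{equation}
\label{eq:zW}
z=(1-U-S_b)W+S_bU,
\end{equation}
and eliminating $W$ yields
\begin{equation}
\label{eq:U}
U=z+U^2-U^m\bigl(z-S_a(1-S_b)+(S_a-S_b)U\bigr).
\end{equation}
This equation determines the coefficients of $U$ recursively from $U(0)=0$.
For $b=0$ the last two equations simplify to
\begin{equation}
\label{eq:b0}
W=\frac z{1-U},\qquad U=z(1+U+\dots+U^{m-1})+S_aU^m.
\end{equation}

\begin{theorem}
\label{thm:gf}
Let $G$ be a digraph, and let $F_G:=\sum_{n\ge1}s_n(G)z^n$.
If $G$ is not tame, then $F_G=\frac12(1-\sqrt{1-4z})$.
If $G$ is tame of type $(m,a,b,c;f_0,\dots,f_\ell)$, take $N_h$ from \eqref{eq:UWX}--\eqref{eq:U}, and define, for $i=\ell,\dots,0$ and $f_i\le h\le\infty$,
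\[
P_{\ell,h}:=N_h,\qquad
P_{i,h}:=\frac z{1-D_{i+1}-P_{i+1,h-1}}\quad(i<\ell),\qquad
D_i:=S_{f_i}-P_{i,f_i}.
\]
Then the $D_i$ are rational functions, and $F_G=D_0+P_{0,\infty}$.
That is, $F_G=D_0+N$ if $\ell=0$, and otherwise
\[
F_G=D_0+\cfrac{z}{1-D_1-\cfrac{z}{\ddots\;-\cfrac{z}{1-D_\ell-N}}}\,.
\]
In particular, $F_G$ is algebraic over $\mathbb Q(z)$ for every digraph $G$.
\end{theorem}

\begin{proof}
The first case is Proposition~\ref{prop:tame}.
In the second, $F_G$ counts the canonical trees, by Theorem~\ref{thm:invariants} and Proposition~\ref{prop:canonical}.
We show by downward induction that, for $h\ge f_i$, the series $P_{i,h}$ and $D_i+P_{i,h}$ count the $i$-normal and the $i$-canonical trees of height less than $h$, respectively.
For $P_{\ell,h}$ this is the definition.
For $P_{i,h}$ with $i<\ell$ it follows by decomposition into branches, as $h-1\ge f_{i+1}$.
Consequently $D_i$ counts the trees of height less than $f_i$ that are not $i$-normal, and these are exactly the remaining $i$-canonical trees.
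Each $D_i$ is rational because its definition involves only finite $h$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Special cases}
\label{sec:special}

We compare Theorem~\ref{thm:gf} with some known spectra and record a few cases for later use.

\begin{example}
\label{ex:acyclic}
An acyclic digraph whose longest path has $k$ vertices is of type $(1,0,0,0;k)$.
By Example~\ref{ex:paths}, $F_G=S_k+z^{k+1}/(1-z)$.
The cases $k=1$ and $k=2$ give the two bounded spectra of \cite[Theorem~9.6]{LW2}.
For the type $(1,0,0,1;2)$ of Example~\ref{ex:type} we obtain
\[
F_G=\frac{z(1-z+z^2)}{1-2z+z^2-z^3}=z+z^2+2z^3+4z^4+7z^5+12z^6+\cdots,
\]
the spectrum of growth rate $\alpha$ found in \cite[Proposition~9.3]{LW2}.
\end{example}

\begin{example}
\label{ex:cycle}
The directed $m$-cycle has type $(m,0,0,0;m)$, so $F_G=z/(1-U)$ with $U=z(1+U+\dots+U^{m-1})$.
The coefficients are the modular Catalan numbers of \cite{HH1}.
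More generally, all $D_i$ vanish for the types $(m,0,0,0;m+\ell,\dots,m+1,m)$, and we recover the numbers $C^{\ell+1}_{m,n-1}$ of \cite{HH2}.
A tame undirected graph has type $(1,0,0,0;1)$ or $(2,0,0,0;2)$, which gives the spectra $1$ and $2^{n-2}$ of \cite{LW1}.
\end{example}

\begin{example}
\label{ex:111}
A $1$-whirl on two vertices with a $1$-tail at one of them has type $(1,1,1,1;2)$.
Equation \eqref{eq:U} reads $U^2-(1+z^2)U+z=0$, and
\[
F_G=W=\frac{(1-z)^2-\sqrt{(1+z^2)^2-4z}}{2z}=z+z^2+2z^3+5z^4+13z^5+35z^6+\cdots.
\]
The discriminant is negative at $z=1/3$, so $U$ and $W$ have radius of convergence at most $1/3$.
\end{example}

\begin{remark}
\label{rem:iso}
The types $(m,1,0,c;f_0,\dots,f_\ell)$ and $(m+1,0,0,c;f_0,\dots,f_\ell)$ give different fine spectra but the same spectrum.
Indeed, for both types a tree is receptive if and only if its rightmost path has length at least $m$, so they have the same canonical trees.
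\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Spectrum growth}
\label{sec:growth}

We first find the asymptotic form of a single spectrum (Theorem~\ref{thm:asymptotics}) and then describe the set of all growth rates (Theorem~\ref{thm:rates}).

Let $F$ be an algebraic power series with nonnegative coefficients and radius of convergence $r<\infty$.
We call $F$ \emph{regular with exponent} $\kappa\in\{-1,-\frac12,\frac12\}$ if $r$ is its only singularity on the circle $|z|=r$ and, for some $C>0$, as $z\to r$,
\[
F(z)\sim C(1-z/r)^\kappa\quad\text{if }\kappa<0,\qquad
F(r)-F(z)\sim C(1-z/r)^{1/2}\quad\text{if }\kappa=\tfrac12.
\]
Singularity analysis of algebraic functions \cite[Corollary~VI.1, Theorem~VII.8]{FS} then gives
\begin{equation}
\label{eq:transfer}
[z^n]F\sim C'r^{-n}n^{-\kappa-1}\qquad\text{for some }C'>0.
\end{equation}
A sum of two regular series is regular, as the leading singular terms cannot cancel.
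We also use Pringsheim's theorem \cite[Theorem~IV.6]{FS}: a series with nonnegative coefficients and finite radius $r$ is singular at $r$.
If the series is rational, it therefore has a pole at $r$.

\begin{lemma}
\label{lem:sequence}
Let $A=z+O(z^2)$ and $Q=1+O(z)$ have nonnegative coefficients, and assume that each of them is rational or regular.
Then $zQ/(1-AQ)$ is regular.
\end{lemma}

\begin{proof}
The radius $r\le\infty$ of $H:=AQ$ is the smaller of the radii of $A$ and $Q$.
Since $H=z+\cdots$, we have $\operatorname{Re}H(z)<H(t)$ whenever $|z|\le t$, $z\ne t$ and $H(t)<\infty$.
If $H(t)=1$ for some $t\in(0,r)$, then the only singularity of $zQ/(1-H)$ in $|z|\le t$ is thus a simple pole at $t$.

Otherwise $r\le1$ and $H(r)\le1$, so $A(r)$ and $Q(r)$ are finite.
Each of $A$ and $Q$ then either has radius greater than $r$ or is regular with radius $r$ and exponent $\frac12$.
Hence $H$ is regular with exponent $\frac12$, and $H(z)\ne1$ for $|z|\le r$, $z\ne r$.
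It follows that $zQ/(1-H)$ is regular, with exponent $\frac12$ if $H(r)<1$ and $-\frac12$ if $H(r)=1$.
\end{proof}

In particular, $S_h$ is regular with exponent $-1$ for $h\ge2$.
By \cite{BKR}, its radius is $1/\beta_h$, where
\[
\beta_h:=4\cos^2\frac{\pi}{h+1};\qquad \beta_1=0,\quad\beta_2=1,\quad\beta_3=2,\quad\beta_4=\frac{3+\sqrt5}2.
\]

\begin{lemma}
\label{lem:D}
Each series $D_i$ of Theorem~\ref{thm:gf} is zero or regular.
\end{lemma}

\begin{proof}
Put $f:=f_i$.
If $f=1$, then $D_i=0$.
Let $f\ge2$ and $r:=1/\beta_f$.
Then $r$ is smaller than the radius of $S_{f-1}$, and $S_{f-1}(r)=1$.
Write $P_{i,f}=z/(1-H)$.
If $i<\ell$, then $H$ counts a set of trees of height less than $f-1$.
If $i=\ell$, then
\[
H=S_c+\frac{W_{f-1}-W_c}{1+X_{f-1}-X_c},
\]
where $0\le X_{f-1}-X_c\le W_{f-1}-W_c\le S_{f-1}-S_c$ coefficientwise.
In both cases $H(r)\le1$, and equality forces $H=S_{f-1}$, that is, $D_i=0$.
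If $H(r)<1$, then $P_{i,f}$ has no pole at $r$.
It is rational and coefficientwise between $0$ and $S_f$, so its radius exceeds $r$.
Hence $D_i=S_f-P_{i,f}$ is regular.
\end{proof}

Call a type \emph{linear} if $(m,b)=(1,0)$ or $(m,a,b)=(2,0,0)$.
For these types the equation for $U$ in \eqref{eq:b0} is linear, so $U$ is rational.

\begin{lemma}
\label{lem:U}
If $\tau$ is not linear, then $U$ is regular with exponent $\frac12$.
Its radius $\rho$ is smaller than that of $S_a$, and $U(\rho)\le1$.
\end{lemma}

\begin{proof}
The series $v:=U-S_a$ has nonnegative coefficients.
So does $\eta:=z-S_a+S_a^2$, which equals $z$ if $a=0$ and $S_a(S_a-S_{a-1})$ otherwise; note that $\eta\neq0$.
Substituting \eqref{eq:WX} in \eqref{eq:zW} gives
\[
\frac{(1-U)v}{1-U^m}=\eta+S_av+\frac{S_bvU^m}{1-U^m}.
\]
Thus $v=\Phi(z,v)$, where
\[
\Phi(z,w):=(\eta+S_aw)\sum_{0\le j<m}(S_a+w)^j+S_bw\sum_{j\ge m}(S_a+w)^j.
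\]
The series $\Phi$ has nonnegative integer coefficients, and $v\ne0$.
As $\tau$ is not linear, we have $a\ge b\ge1$, or $a\ge1$ and $m\ge2$, or $a=0$ and $m\ge3$.
In each case $\Phi$ contains the monomial $zw$ and a monomial $z^kw^2$ with $k\ge1$.

We have $\rho\ge1/4$, and on $(0,\rho)$ the equation $v=\Phi(z,v)$ holds between convergent series of nonnegative terms.
It gives $v\ge z^kv^2$, so $\rho$ and $v(\rho)$ are finite.
It gives $v\ge S_av$, so $S_a$ has no pole at $\rho$, its radius exceeds $\rho$, and $v$ has radius $\rho$.
If $b\ge1$, it also gives $S_b\sum_{j\ge m}U^j\le1$, so $U(\rho)<1$.
Hence $\Phi$ converges in a polydisc with radii greater than $\rho$ and $v(\rho)$.

From $v'(1-\Phi_w)=\Phi_z>0$ we get $\Phi_w(z,v(z))<1$ on $(0,\rho)$.
Since $v$ is singular at $\rho$, the implicit function theorem forces $\Phi_w(\rho,v(\rho))=1$.
At this point $\Phi_z$ and $\Phi_{ww}$ are positive, and Taylor expansion gives
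\[
\tfrac12\Phi_{ww}\cdot\bigl(v(\rho)-v(z)\bigr)^2\sim\Phi_z\cdot(\rho-z).
\]
At any other point of the circle $|z|=\rho$, the monomial $zw$ ensures that $\operatorname{Re}\Phi_w(z,v(z))<1$, so $v$ is analytic there.
Thus $v$ and $U$ are regular with exponent $\frac12$.

It remains to bound $u:=U(\rho)$ when $b=0$.
Then $\Phi(z,w)+S_a$ is the right side of the second equation in \eqref{eq:b0}, with $S_a+w$ in place of $U$.
Combining that equation with $\Phi_w=1$, we get
\[
\rho=\rho\sum_{j=1}^{m-1}(j-1)u^j+(m-1)S_a(\rho)u^m.
\]
Here $m\ge3$, or $m=2$ and $S_a(\rho)\ge\rho$.
In either case $u>1$ would make the right side exceed $\rho$.
\end{proof}

Put $Y:=X-X_c$, $Z:=W-W_c-Y$ and $Q:=(1+Y)/(1-Z)$.
These series have nonnegative coefficients, and \eqref{eq:NYZ} says that
\begin{equation}
\label{eq:NQ}
N=\frac{zQ}{1-S_cQ}.
\end{equation}

\begin{lemma}
\label{lem:Q}
If $\tau$ is not linear, then $Q$ is regular with exponent $\pm\frac12$.
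\end{lemma}

\begin{proof}
A single vertex is not receptive, so $U=z+z^2+\cdots$.
Hence $|U(z)|<U(\rho)\le1$ for $|z|\le\rho$, $z\ne\rho$.
By \eqref{eq:WX} and Lemma~\ref{lem:U}, $W$ and $X$ are regular with radius $\rho$; their exponent is $\frac12$ if $U(\rho)<1$ and $-\frac12$ if $U(\rho)=1$.
The rational series $W_c$ and $X_c$ are dominated by $W=O((\rho-z)^{-1/2})$, so they have no pole at $\rho$ and their radii exceed $\rho$.
Thus $Y$ is regular with the same radius and exponent as $X$.

The series $Z$ has no singularity in $|z|\le\rho$ except possibly $\rho$.
By the first equation of \eqref{eq:UWX}, $Z\le W-X\le1-z/U$ on $(0,\rho)$, so $|Z(z)|\le Z(\rho)<1$ in the closed disc.
Moreover,
\[
Z=S_a-W_c+X_c+(U-S_a)\frac{1-U^{m-1}}{1-U^m}
\]
is an analytic function of $(z,U)$ near $(\rho,U(\rho))$.
Hence $Z(\rho)-Z(z)=(C_1+o(1))(1-z/\rho)^{1/2}$, where $C_1\ge0$ by monotonicity.
It follows that $Q$ is regular with the same exponent as $Y$.
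\end{proof}

\begin{theorem}
\label{thm:asymptotics}
For every digraph $G$ there are a constant $C>0$, an algebraic number $\gamma(G)\in[1,4]$ and an exponent $\theta\in\{0,\frac12,\frac32\}$ such that
\[
s_n(G)\sim C\,\gamma(G)^n\,n^{-\theta}.
\]
The series $F_G$ is rational if and only if $G$ is tame and its type satisfies $(m,b)=(1,0)$ or $(m,a,b)=(2,0,0)$.
\end{theorem}

\begin{proof}
The Catalan series is regular with exponent $\frac12$, so assume that $G$ is tame.
Each of $U$ and $Q$ is rational or regular.
If $c\ge1$, then $N$ is regular by \eqref{eq:NQ} and Lemma~\ref{lem:sequence}.
If $c=0$, then $b=0$, and $N=W=z/(1-U)$ is regular by the same lemma.
By Lemmas~\ref{lem:sequence} and~\ref{lem:D} and downward induction, all $P_{i,\infty}$ and $D_i+P_{i,\infty}$ are regular.
So $F_G$ is regular, and \eqref{eq:transfer} applies.
The number $1/\gamma(G)$ is algebraic because it is a singularity of a function algebraic over $\mathbb Q(z)$.

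By \eqref{eq:NQ} and Theorem~\ref{thm:gf}, $F_G$ is obtained from $Q$ by invertible fractional linear transformations over $\mathbb Q(z)$.
The series $Q$ is rational for linear types, and by Lemma~\ref{lem:Q} for no others.
\end{proof}

All three exponents occur.
We have $\theta=0$ for linear types and $\theta=\frac32$ for antiassociative digraphs.
For the directed $3$-cycle, $\rho=1/3$ and $U(\rho)=1$, so $\theta=\frac12$.

To count the spectra of bounded growth rate, we need a large family of distinct spectra.

\begin{lemma}
\label{lem:many}
For $h\ge1$, the $2^{h-1}$ types $(1,0,0,0;f_0,\dots,f_\ell)$ with $f_0=h$ give pairwise distinct spectra, all with growth rate at most $\beta_{h+1}$.
\end{lemma}

\begin{proof}
Note that $j+f_j\le h$ for all $j$, and $\ell\le h-1$.
By \ref{F:level}, trees that agree up to level $h-1$ are therefore equivalent.
Replacing each depth $d$ by $\min(d,h)$ shows that every class contains a tree of height at most $h$.
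This proves the bound.

To distinguish the spectra, we count trees that have an obstruction, recalling that the normal trees are the paths.
Those of size $h+2$ consist of a path with $h+1$ vertices and one more leaf, attached at a vertex whose depth is between $\ell$ and $h-1$.
Their number strictly decreases with $\ell$, so the spectrum determines $\ell$.

Now let $f$ and $f'$ be distinct sequences with the same $\ell$.
Let $i\ge1$ be the largest index at which they differ, say $f_i<f'_i$, and put $n:=h+f_i+3$.
Suppose that an obstruction $y_0\to\dots\to y_\ell$ for $f'$ in a tree $T$ is not an obstruction for $f$.
Then $f'_j\le h(T_{y_j})<f_j$ for some $j<i$.
The subtree $T_{y_j}$ does not reach depth $h$ of $T$, so it is disjoint from a path with $h+1$ vertices starting at the root.
It is not a path, so $T$ has at least $(h+1)+(f'_j+2)>n$ vertices.
Hence every tree of size $n$ with an obstruction for $f'$ has one for $f$.

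The converse fails.
Take a path with $f_i+1$ vertices and add a leaf at its vertex of depth $\ell-i\le f_i-1$.
Attach this tree of height $f_i$, by a new edge, to the vertex of depth $i-1$ of a path with $h+1$ vertices.
The result has size $n$ and has an obstruction for $f$.
It has none for $f'$, since an obstruction would have to pass through the root of the attached tree.
So the two spectra differ at $n$.
\end{proof}

\begin{theorem}
\label{thm:rates}
The growth rates $\gamma(G)$ of digraphs have the following properties.
\begin{enumerate}[label=\upshape(\roman*)]
\item\label{r:four}
$\gamma(G)=4$ if and only if $G$ is antiassociative.
\item\label{r:count}
For each $\varepsilon>0$, the digraphs with $\gamma(G)\le4-\varepsilon$ have only finitely many fine spectra.
As $\varepsilon\to0$, the number of their fine spectra and the number of their spectra are both $\Theta\bigl(4^{\pi/\sqrt\varepsilon}\bigr)$.
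\item\label{r:list}
The growth rates less than $4$ form an increasing sequence converging to $4$.
Its first nine terms are the nine distinct values not exceeding $(3+\sqrt5)/2$ in Table~\ref{table:rates}.
\end{enumerate}
\end{theorem}

\begin{table}
\begin{center}
\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{cccll}
\toprule
$a$ & $c$ & $f_1,\dots,f_\ell$ & $P_{0,\infty}$ & rate\\
\midrule
0 & 0 & -- & $z/(1-z)$ & $1$\\
0 & 1 & -- & $z(1-z+z^2)/(1-2z+z^2-z^3)$ & $1.755$\\
0 & 0 & $1$ & $z(1-z)/(1-2z)$ & $2$\\
1 & 0 & -- & $z(1-z)/(1-2z)$ & $2$\\
0 & 2 & -- & $z(1-z)(1-z+z^3)/(1-3z+2z^2-z^4)$ & $2.179$\\
0 & 0 & $2$ & $z(1-z)/(1-2z-z^3)$ & $2.206$\\
1 & 1 & -- & $z(1-z)^2/(1-3z+2z^2-z^3)$ & $2.325$\\
1 & 2 & -- & $z(1-z)(1-3z+2z^2+z^3)/(1-5z+8z^2-4z^3-z^4)$ & $2.513$\\
0 & 1 & $2$ & $z(1-2z+z^2-z^3)/(1-3z+2z^2-2z^3)$ & $2.521$\\
0 & 0 & $2,1$ & $z(1-2z)/(1-3z+z^2)$ & $2.618$\\
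1 & 0 & $2$ & $z(1-2z)/(1-3z+z^2)$ & $2.618$\\
1 & 1 & $2$ & $z(1-3z+2z^2-z^3)/(1-4z+4z^2-2z^3)$ & $2.839$\\
\bottomrule
\end{tabular}
\end{center}
\medskip
\caption{The series $P_{0,\infty}$ for the types with $m=1$, $a\le1$, $b=0$ and $f_0\le3$. A dash means $\ell=0$. The rate, shown rounded, is the reciprocal of the least positive root of the denominator.}
\label{table:rates}
\end{table}

\begin{proof}
\ref{r:four}
The Catalan numbers have growth rate $4$.
For the converse we use a standard pattern avoidance argument.
Order bracketings lexicographically as words in prefix notation, ignoring the indices of the variables.
Suppose that $\GA G$ satisfies $t\approx t'$ with $t,t'\in B_k$ and $t'<t$.
Then the least member of a class has no subterm of the same shape as $t$.
The generating function of the bracketings without such a subterm satisfies $A=z+A^2-z^k$.
Thus $A=\frac12(1-\sqrt{1-4z+4z^k})$ is analytic on $[0,\frac14]$, and its radius exceeds $\frac14$ by Pringsheim's theorem.

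\ref{r:count}
Let $G$ be tame.
All trees of height less than $f_0$ are canonical, and $0\le D_0\le S_{f_0}$ coefficientwise.
Hence, if $r$ is the radius of $P_{0,\infty}$,
\begin{equation}
\label{eq:gamma}
\gamma(G)=\max(\beta_{f_0},1/r).
\end{equation}
We may assume that $\varepsilon\le3$.
Let $h$ be the largest integer with $\beta_h\le4-\varepsilon$.
From $4-\beta_h=4\sin^2(\pi/(h+1))$ we get $h=2\pi/\sqrt\varepsilon+O(1)$.
If $\gamma(G)\le4-\varepsilon$, then $G$ is tame and $f_0\le h$.
At most $k^4$ choices of $(m,a,b,c)$ have $\max(a+m,c+1)=k$, and for each of them $\{f_0,\dots,f_\ell\}$ is a subset of $\{k,\dots,h\}$.
So the number of fine spectra is at most $\sum_{k\ge1}k^42^{h-k+1}=O(2^h)$.
By Lemma~\ref{lem:many} and Theorem~\ref{thm:classification}, the number of spectra is at least $2^{h-2}$.
Finally, $2^h=\Theta(4^{\pi/\sqrt\varepsilon})$.

\ref{r:list}
By Example~\ref{ex:acyclic}, each $\beta_k$ with $k\ge2$ is a growth rate.
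Together with \ref{r:count}, this proves the first assertion.

Assume that $\gamma(G)<\beta_4$.
Then $f_0\le3$ by \eqref{eq:gamma}, so $a+m\le3$.
Reduced trees are canonical, so the radius of $W$ exceeds $1/\beta_4$.
This excludes $(m,a,b)=(1,1,1)$, by Example~\ref{ex:111}.
It also excludes $a+m=3$.
Indeed, raising $b$ only enlarges the set of reduced trees, and for $b=0$ the equations \eqref{eq:b0} give $W=S_4$ if $m=1$, and $U=z(1+U+U^2)$, of radius $1/3$, if $m\in\{2,3\}$.
Thus $(m,a,b)$ is $(1,0,0)$, $(1,1,0)$ or $(2,0,0)$, and by Remark~\ref{rem:iso} we may disregard the last.

Table~\ref{table:rates} lists $P_{0,\infty}$, which does not depend on $f_0$, for all remaining types.
The entries come from Theorem~\ref{thm:gf}, with $W=S_{a+2}$ and $X=W-S_a$.
Here all $D_i$ with $i\ge1$ vanish, except that $D_1=z^3/(1-z)$ in the sixth row.
Since $\beta_{f_0}\in\{0,1,2\}$, equation \eqref{eq:gamma} shows that $\gamma(G)$ appears in the table.
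Conversely, the rate in each row is attained by taking the least admissible $f_0$.
\end{proof}

\begin{remark}
The first two terms of the sequence in Theorem~\ref{thm:rates}\ref{r:list} are the growth rates $1$ and $\alpha$ of the dichotomy in \cite{LW2}.
Any longer initial segment is a finite computation, since by \eqref{eq:gamma} the rates below $\beta_h$ come from the finitely many types with $f_0<h$.
Theorem~\ref{thm:gf} also allows one to compute $\theta$ for any given type and to decide whether two given types have the same spectrum.
We do not have closed criteria, in terms of the entries of the types, for these last two questions.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
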